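\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\avd}{\overline d}

\begin{document}

\title{\bf\Large Maximum energy of graphs with a given average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $F(d)$ for the supremum of the energy per vertex among graphs of average degree at most $d$. McClelland showed in 1971 that $F(d)\le\sqrt d$. We prove that $F(d)\le\sqrt{d-1}+1/(d+\sqrt{d-1})$ for every real $d\ge2$, and that for $d>2$ equality holds exactly when there is a projective plane of order $d-1$. This bound was previously known only for graphs of maximum degree at most $d$. We also show that a conjecture of Acharya, Jiang, and Zhang on median eigenvalues is false, although it holds up to an additive error smaller than $1/d$.

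The earlier proofs need all eigenvalues to lie in $[-d,d]$. Ours uses no bound on the spectral radius. It distributes the Frobenius norm of a degree-normalized matrix over the paths of length two.
\end{abstract}

\section{Introduction}

We consider finite simple graphs, which need not be connected. For a graph $G$ on $n$ vertices, $N(v)$ is the neighborhood of a vertex $v$, $d(v)$ is its degree, and $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of the adjacency matrix $A$. The \emph{average degree}, the \emph{energy}, and the \emph{energy per vertex} of $G$ are
\[
 \avd(G)=\frac{2|E(G)|}{n},\qquad
 \En(G)=\sum_{i=1}^n|\lambda_i|,\qquad
 \eps(G)=\frac{\En(G)}{n}.
\]
The energy originates in H\"uckel molecular orbital theory and was defined for arbitrary graphs by Gutman~\cite{Gutman}. Since $\sum_i\lambda_i^2=2|E(G)|$, the Cauchy--Schwarz inequality yields McClelland's bound~\cite{McClelland}
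\begin{equation}\label{eq:mcclelland}
 \eps(G)\le\sqrt{\avd(G)}.
\end{equation}
Koolen and Moulton~\cite{KM} refined \eqref{eq:mcclelland} by treating $\lambda_1$ separately. Their bound is sharp for certain strongly regular graphs, but it tends to \eqref{eq:mcclelland} when the average degree is fixed and $n$ grows.

Our subject is the best bound in terms of the average degree alone. Define
\[
 F(d)=\sup\{\eps(G):\avd(G)\le d\},
 \qquad
 f(d)=\sqrt{d-1}+\frac1{d+\sqrt{d-1}}.
\]
The natural candidates for extremal graphs come from finite geometry. The incidence graph of a projective plane of order $d-1$ is $d$-regular, and its energy per vertex is $f(d)$. Van Dam, Haemers, and Koolen proved that no regular graph does better.

\begin{theorem}[van Dam, Haemers, and Koolen~\cite{DHK}]\label{thm:DHK}
If $G$ is $d$-regular with $d\ge2$, then $\eps(G)\le f(d)$. Equality holds if and only if every component of $G$ is the incidence graph of a projective plane of order $d-1$ or, when $d=2$, a triangle or a hexagon.
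\end{theorem}

Acharya, Jiang, and Zhang~\cite[Theorem~1.5]{AJZ} recently extended the inequality to graphs of maximum degree $d\ge3$. This leaves open the setting of McClelland's bound, in which the degrees are unrestricted.

\begin{problem}\label{prob:main}
Do incidence graphs of projective planes maximize the energy per vertex among all graphs of the same average degree? More generally, is $F(d)\le f(d)$ for every $d\ge2$?
\end{problem}

We answer both questions affirmatively and determine when the bound is sharp.

\begin{theorem}\label{thm:main}
For every real $d\ge2$,
\[
 F(d)\le\sqrt{d-1}+\frac1{d+\sqrt{d-1}},
\]
with equality if and only if $d=2$ or $d-1$ is the order of a projective plane. The only graphs with $\avd(G)\le d$ and $\eps(G)=f(d)$ are those listed in Theorem~\ref{thm:DHK}. For $0\le d\le2$ we have $F(d)=\min\{d,(d+2)/3\}$.
\end{theorem}

Energy bounds also control the \emph{median eigenvalues} $\lambda_{\lfloor(n+1)/2\rfloor}$ and $\lambda_{\lceil(n+1)/2\rceil}$. Let $R(G)$ be the larger of their absolute values. Mohar~\cite{Mohar} conjectured that $R(G)\le\sqrt{d-1}$ for graphs of maximum degree $d$. Acharya, Jiang, and Zhang confirmed this for all but finitely many $d$, and proposed the following strengthening.

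\begin{conjecture}[{\cite[Conjecture~6.4]{AJZ}}]\label{conj:AJZ}
If $d\ge2$ is real and $\avd(G)\le d$, then $R(G)\le\sqrt{d-1}$.
\end{conjecture}

The bound known under this hypothesis is $R(G)\le\sqrt d$; see~\cite[Corollary~6.3]{AJZ}, and see~\cite{CWZ} for results that restrict the maximum degree as well. We reduce the error term from order $d^{-1/2}$ to order $d^{-1}$, and show that it cannot always be removed.

\begin{theorem}\label{thm:median}
If $d\ge2$ is real and $\avd(G)\le d$, then $R(G)\le f(d)<\sqrt{d-1}+1/d$. On the other hand, Conjecture~\ref{conj:AJZ} fails for every $d$ with $63/13\le d<5$.
\end{theorem}

The proofs of the energy bounds in~\cite{DHK,AJZ} combine the second and fourth spectral moments with the inequality $|\lambda_i|\le d$. That inequality is lost when only the average degree is known. We work with the entries of the matrix $|A|=(A^2)^{1/2}$ instead. Its diagonal entries are the vertex energies studied in~\cite{AFJ}. If two vertices with a common neighbor both have large energy, then the corresponding off-diagonal entry of $|A|$ is large. The Frobenius norm of $|A|$, normalized by the degrees, limits how often this can happen. Unequal degrees produce error terms, which are absorbed by the concavity of $f$.

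The upper bound occupies Section~\ref{sec:upper}. Section~\ref{sec:constructions} treats its sharpness and contains the counterexample to Conjecture~\ref{conj:AJZ}.

\section{The upper bound via a normalized Frobenius norm}\label{sec:upper}

We shall bound the energy by each tangent line of $f$. For real $k\ge2$, let
\[
 \ell_k(x)=f(k)+f'(k)(x-k),
 \qquad
 \gamma_k(x)=\frac{\ell_k(x)-f(x)}{x},
\]
where $\gamma_k$ is used only for $x\ge2$. Put $r=\sqrt{x-1}$, $s=\sqrt{k-1}$, and $P(z)=z^2+z+1$. Then $f(x)=r+1/P(r)$ and
\[
 f'(k)=\frac1{2s}\left(1-\frac{2s+1}{P(s)^2}\right)=\frac{s(s^2+2s+3)}{2P(s)^2}.
\]
Substituting these expressions and factoring, we find
\begin{align}
 \ell_k(x)-f(x)
 &=(r-s)^2\left(f'(k)-\frac{2rs+s^2+r+2s}{P(r)P(s)^2}\right)\label{eq:gap1}\\
 &=\frac{(r-s)^2B}{2P(r)P(s)^2},\label{eq:gap2}
\end{align}
where
\[
 B=r^2s(s^2+2s+3)+(s^2-1)(rs+2r+s).
\]
Hence $\gamma_k(x)\ge0$, with equality only at $x=k$. In particular, $f$ is concave on $[2,\infty)$, so $0<f'(k)\le f'(2)=1/3$. As $\ell_k(2)=4/3+2\gamma_k(2)$, it follows that
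\begin{equation}\label{eq:small-degrees}
 \ell_k(1)\ge1+2\gamma_k(2),\qquad \ell_k(0)\ge\frac23.
\end{equation}

An edge is \emph{$k$-ordinary} if both of its ends have degree $k$, or if $k=2$ and both of its ends have degree $1$. All other edges are \emph{$k$-exceptional}.

\begin{theorem}\label{thm:upper}
For every real $k\ge2$ there is a constant $c_k>0$ such that every graph $G$ with $n$ vertices and $e^*$ $k$-exceptional edges satisfies
\[
 \En(G)\le n\,\ell_k\bigl(\avd(G)\bigr)-c_ke^*.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We have $n\ell_k(\avd(G))=\sum_v\ell_k(d(v))$. An isolated vertex contributes nothing to the energy and $\ell_k(0)>0$ to this sum, so we may suppose that there are none.

Let $M$ be the positive semidefinite square root of $A^2$. Then
\[
 \En(G)=\sum_vM_{vv},\qquad \sum_wM_{vw}^2=d(v),\qquad 0\le M_{vv}\le\sqrt{d(v)}.
\]
If $D$ is the diagonal matrix of degrees, then $D^{-1/2}M$ has rows of length one, and so its squared Frobenius norm is $n$. We add the vanishing quantity $\frac12\bigl(n-\|D^{-1/2}M\|_{\mathrm F}^2\bigr)$ to the energy. This gives
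\begin{equation}\label{eq:frobenius}
 \En(G)=\sum_vd(v)q_v-\frac12\sum_{\{v,w\}}\left(\frac1{d(v)}+\frac1{d(w)}\right)M_{vw}^2,
\end{equation}
where the second sum runs over unordered pairs of distinct vertices and
\[
 q_v=\frac{M_{vv}}{d(v)}+\frac{d(v)-M_{vv}^2}{2d(v)^2}.
\]
As a function of $M_{vv}$, the quantity $q_v$ increases on $[0,d(v)]$. Therefore
\begin{equation}\label{eq:q-trivial}
 q_v\le\frac1{\sqrt{d(v)}}.
\end{equation}

Next we split \eqref{eq:frobenius} among the paths of length two. Let $\nu_{vw}$ be the number of common neighbors of $v$ and $w$. For distinct neighbors $v,w$ of a vertex $u$, set
\[
 Q(v,u,w)=q_v+q_w-\frac{d(u)-1}{2\nu_{vw}}\left(\frac1{d(v)}+\frac1{d(w)}\right)M_{vw}^2.
\]
Each neighbor of $u$ lies in $d(u)-1$ pairs inside $N(u)$, and each pair $\{v,w\}$ lies in $\nu_{vw}$ neighborhoods. Discarding from \eqref{eq:frobenius} the pairs with $\nu_{vw}=0$, we obtain
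\begin{equation}\label{eq:localized}
 \En(G)\le
 \sum_{u:\,d(u)\ge2}\frac1{d(u)-1}\sum_{\{v,w\}\subseteq N(u)}Q(v,u,w)
 +\sum_{u:\,d(u)=1}\ \sum_{v\in N(u)}q_v.
\end{equation}

Our first proposition bounds $Q(v,u,w)$ in terms of the three degrees only. For $a\ge1$ and $m\ge2$, write $h_m=1/(m-1)$ and
\[
 \theta_{a,m}(\alpha,\beta)=\frac12\left(\frac1a+(1-a\alpha\beta)^2+\beta^2+(a-1)\alpha^2+h_ma\alpha^2\beta^2\right).
\]

\begin{proposition}\label{prop:path}
Let $v,w$ be distinct neighbors of $u$, with $d(v)=a$, $d(u)=m$, and $d(w)=b$. For all $\alpha,\beta,\alpha',\beta'\ge0$,
\[
 Q(v,u,w)\le\theta_{a,m}(\alpha,\beta)+\theta_{b,m}(\alpha',\beta')
 +\frac{(\alpha-\alpha')^2}{2}
 -\frac{h_m}{2}\bigl(a\alpha^2-b\alpha'^2\bigr)\bigl(\beta^2-\beta'^2\bigr).
\]
\end{proposition}

\begin{proof}
The right-hand side equals $T+S$, where
\begin{align*}
 T&=\frac12\left(\frac1a+(1-a\alpha\beta)^2+\beta^2+a\alpha^2\right)
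   +\frac12\left(\frac1b+(1-b\alpha'\beta')^2+\beta'^2+b\alpha'^2\right),\\
 S&=\frac{h_m}{2}\bigl(b\alpha'^2\beta^2+a\alpha^2\beta'^2\bigr)-\alpha\alpha'.
\end{align*}
Completing the square in $M_{vv}/a$ shows that
\begin{equation}\label{eq:square}
 q_v\le\frac1{2a}+\frac{(1-a\alpha\beta)^2}{2}+\alpha\beta M_{vv},
\end{equation}
and the analogous inequality holds for $w$. Since $\alpha\beta M_{vv}\le\alpha\beta\sqrt a\le(\beta^2+a\alpha^2)/2$, we get a first estimate
\begin{equation}\label{eq:first}
 Q(v,u,w)\le q_v+q_w\le T.
\end{equation}

For a second estimate, let $\nu=\nu_{vw}\ge1$, and consider the vectors $\mathbf x=\alpha e_v-\alpha'e_w$ and $\mathbf y=\beta e_v-\beta'e_w$. Because $M^2=A^2$,
\[
 \|M\mathbf x\|^2=\|A\mathbf x\|^2=a\alpha^2+b\alpha'^2-2\nu\alpha\alpha'.
\]
The inequality $2\mathbf y^{\mathsf T}M\mathbf x\le\|\mathbf y\|^2+\|M\mathbf x\|^2$ and \eqref{eq:square} now give
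\[
 q_v+q_w\le T+(\alpha'\beta+\alpha\beta')M_{vw}-\nu\alpha\alpha'.
\]
Moreover,
\[
 \alpha'\beta M_{vw}-\frac{M_{vw}^2}{2\nu h_mb}\le\frac{\nu h_m}{2}\,b\alpha'^2\beta^2,
 \qquad
 \alpha\beta'M_{vw}-\frac{M_{vw}^2}{2\nu h_ma}\le\frac{\nu h_m}{2}\,a\alpha^2\beta'^2.
\]
Thus $Q(v,u,w)\le T+\nu S$. This proves the proposition when $S\le0$, and \eqref{eq:first} proves it when $S>0$.
\end{proof}

We choose the parameters so that nothing is lost on a projective plane. For real $x\ge2$ and $r=\sqrt{x-1}$, define
\[
 p_x=\frac{r}{x+r},\qquad \xi_x=\sqrt{\frac{p_x}{x}},\qquad \omega_x=\sqrt{1-\frac1x}.
\]
The function $p_x=1/(r+1+1/r)$ decreases from $p_2=1/3$, while $xp_x=1/(1/x+1/r)$ increases from $2/3$. For $2\le a\le b$ we therefore have
\[
 \xi_a-\xi_b\ge\sqrt{p_a}\left(\frac1{\sqrt a}-\frac1{\sqrt b}\right)
 \ge\frac{\sqrt{ap_a}}{2}\left(\frac1a-\frac1b\right)
 \ge\frac1{\sqrt6}\left(\frac1a-\frac1b\right).
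\]
Together with $\omega_a+\omega_b\ge\sqrt2$, this yields
\begin{equation}\label{eq:lipschitz}
 2(\omega_a-\omega_b)^2\le\left(\frac1a-\frac1b\right)^2\le6(\xi_a-\xi_b)^2
 \qquad(a,b\ge2).
\end{equation}

Fix $a\ge2$ and let $r=\sqrt{a-1}$. The expression
\[
 2\theta_{a,a}\bigl(\xi_a,t\sqrt{p_a}\bigr)
 =\frac1a+1+\frac{r^2p_a}{a}-2\sqrt a\,p_at+p_a\bigl(1+ap_a+h_ap_a\bigr)t^2
\]
is quadratic in $t$. Since $1+ap_a+h_ap_a=a/r$, its leading coefficient is $ap_a/r=1-p_a$, and it is smallest at $t=\omega_a$. Its value there is
\[
 \frac{1+a-rp_a(a-r)}{a}=\frac2a\left(1+\frac{r^3}{P(r)}\right)=\frac{2f(a)}{a}.
\]
For $a,m\ge2$ we put
\[
 t_{am}=\frac{\omega_a+\omega_m}{2},
 \qquad
 \Theta(a,m)=\theta_{a,m}\bigl(\xi_a,t_{am}\sqrt{p_a}\bigr).
\]
By the preceding computation,
\begin{equation}\label{eq:Theta}
 \Theta(a,m)=\frac{f(a)}{a}+\frac{1-p_a}{8}(\omega_a-\omega_m)^2+\frac12p_a^2t_{am}^2(h_m-h_a).
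\end{equation}

The error terms below are multiples of $(\xi_a-\xi_b)^2$. The following quantitative form of concavity pays for them.

\begin{proposition}\label{prop:concavity}
For all integers $a,b\ge2$, we have $(\xi_a-\xi_b)^2\le\frac32\bigl(\gamma_k(a)+\gamma_k(b)\bigr)$.
\end{proposition}

\begin{proof}
Suppose that $a\ne b$, as otherwise there is nothing to prove. The harmonic mean $k_0=2ab/(a+b)$ is then at least $12/5$, and
\[
 \frac{\ell_k(a)}a+\frac{\ell_k(b)}b=\frac{2\ell_k(k_0)}{k_0}
 \ge\frac{2f(k_0)}{k_0}=\frac{\ell_{k_0}(a)}a+\frac{\ell_{k_0}(b)}b.
\]
So $\gamma_k(a)+\gamma_k(b)$ is smallest for $k=k_0$. It is therefore enough to prove
\begin{equation}\label{eq:one-sided}
 \gamma_k(x)\ge\frac43(\xi_x-\xi_k)^2\qquad\text{for }x\ge2\text{ and }k\ge\frac{12}5,
\end{equation}
because $(\xi_a-\xi_k)^2+(\xi_b-\xi_k)^2\ge(\xi_a-\xi_b)^2/2$.

Let $r=\sqrt{x-1}$ and $s=\sqrt{k-1}$, so that $r\ge1$ and $s^2\ge7/5$. Put $U(z)=(z^2+1)P(z)/z$. Then $\xi_x^{-2}=U(r)$ and $\xi_k^{-2}=U(s)$. For $z=1+y$ with $y\ge0$,
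\begin{align*}
 &z^4\bigl(32(2z-1)U(z)-5U'(z)^2\bigr)\\
 &\qquad=19z^8-28z^7+16z^6-40z^5+42z^4-12z^3+20z^2-5\\
 &\qquad=19y^8+124y^7+352y^6+532y^5+432y^4+160y^3+20y^2+24y+12>0.
\end{align*}
In other words, the square of the derivative of $\sqrt U$ is at most $\frac85(2z-1)$ for $z\ge1$. Integrating between $s$ and $r$ and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:xi-upper}
 (\xi_x-\xi_k)^2=\frac{\bigl(\sqrt{U(r)}-\sqrt{U(s)}\bigr)^2}{U(r)U(s)}
 \le\frac85(r+s-1)\,\frac{(r-s)^2}{U(r)U(s)}.
\end{equation}

On the other side, $xP(r)=rU(r)$. Also $P(s)\le\frac32(s^2+1)$, which gives $P(s)^2\le\frac32sU(s)$. Hence \eqref{eq:gap2} implies
\begin{equation}\label{eq:gamma-lower}
 \gamma_k(x)\ge\frac{B}{3rs}\cdot\frac{(r-s)^2}{U(r)U(s)}.
\end{equation}
Finally,
\begin{align*}
 \frac B{rs}
 &\ge r(s^2+2s+3)+\frac{(s^2-1)(s+2)}{s}\\
 &=(r-1)(s^2+2s+3)+2s\left(s+\frac1s+2-\frac1{s^2}\right)\\
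 &\ge\frac{32}5(r-1)+\frac{46}7s
 \ \ge\ \frac{32}5(r+s-1).
\end{align*}
With \eqref{eq:xi-upper} and \eqref{eq:gamma-lower}, this gives \eqref{eq:one-sided}.
\end{proof}

From now on we abbreviate $\ell=\ell_k$ and $\gamma=\gamma_k$. For positive integers $a$ and $m$, define the weight
\[
 W(a,m)=
 \begin{cases}
  \Theta(a,m)+\frac{13}{16}\gamma(a), & \text{if }a\ge2\text{ and }m\ge2,\\[2pt]
  \ell(1)-\frac1{24}, & \text{if }a=1\text{ and }m\ge2,\\[2pt]
  1/\sqrt a, & \text{if }m=1.
 \end{cases}
\]
The next two claims say that these weights are large enough on paths of length two and small enough on edges.

\begin{claim}\label{clm:paths}
If $v,w$ are distinct neighbors of $u$, with $d(v)=a$, $d(u)=m$, and $d(w)=b$, then $Q(v,u,w)\le W(a,m)+W(b,m)$.
\end{claim}

\begin{proof}
We apply Proposition~\ref{prop:path}, keeping in mind that $h_m\le1$. By symmetry, let $a\le b$.

First let $a\ge2$. Write $t=t_{am}$ and $t'=t_{bm}$, and take $(\alpha,\beta)=(\xi_a,t\sqrt{p_a})$ and $(\alpha',\beta')=(\xi_b,t'\sqrt{p_b})$. By \eqref{eq:lipschitz},
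\begin{align*}
 -\bigl(a\alpha^2-b\alpha'^2\bigr)\bigl(\beta^2-\beta'^2\bigr)
 &=p_ap_b(t-t')^2-(p_at-p_bt')^2\\
 &\le\frac{(\omega_a-\omega_b)^2}{36}\le\frac{(\xi_a-\xi_b)^2}{12}.
\end{align*}
Thus $Q(v,u,w)\le\Theta(a,m)+\Theta(b,m)+\frac{13}{24}(\xi_a-\xi_b)^2$. By Proposition~\ref{prop:concavity}, the last term is at most $\frac{13}{16}(\gamma(a)+\gamma(b))$, as required.

Next let $a=1$ and $b\ge2$. Keep $\alpha'$ and $\beta'$ as above, and take $\alpha=\sqrt2\,\xi_b$ and $\beta=3\alpha/5$. Then $\alpha^2=2p_b/b\le p_b\le1/3$, so the last term in Proposition~\ref{prop:path} is at most $\frac12h_m(p_b-\alpha^2)\beta^2$. Consequently,
\begin{align*}
 Q(v,u,w)-\Theta(b,m)
 &\le1-\alpha\beta+\frac{\beta^2}2\bigl(1+\alpha^2+h_mp_b\bigr)+\frac{(\alpha-\xi_b)^2}2\\
 &\le1-\frac35\xi_b^2+\frac{(\sqrt2-1)^2}{2}\xi_b^2
 \ \le\ 1-\frac{\xi_b^2}{2}.
\end{align*}
Now $\xi_b^2+(\xi_2-\xi_b)^2\ge\xi_2^2/2=1/12$. Proposition~\ref{prop:concavity} and \eqref{eq:small-degrees} therefore give
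\[
 1-\frac{\xi_b^2}2\le1-\frac1{24}+\frac34\bigl(\gamma(2)+\gamma(b)\bigr)\le W(1,m)+\frac{13}{16}\gamma(b).
\]

If $a=b=1$, take all four parameters equal to $1/2$. Then $Q(v,u,w)\le15/8$, whereas $2W(1,m)\ge23/12$.
\end{proof}

\begin{claim}\label{clm:edges}
There is a constant $c_k>0$ with the following property. If the ends of an edge have degrees $a$ and $m$, then
\[
 \sigma(a,m):=\frac{\ell(a)}a+\frac{\ell(m)}m-W(a,m)-W(m,a)\ge0,
\]
and $\sigma(a,m)\ge c_k$ if the edge is $k$-exceptional.
\end{claim}

\begin{proof}
Let $a\le m$. By \eqref{eq:small-degrees}, $\sigma(1,1)\ge4\gamma(2)\ge0$, and $\gamma(2)>0$ unless $k=2$. For $m\ge2$,
\[
 \frac1{\sqrt m}-\frac{f(m)}m
 =\frac{1-1/\sqrt m}{\bigl(\sqrt m+\sqrt{m-1}\bigr)\bigl(m+\sqrt{m-1}\bigr)}<0.041.
\]
Indeed, the value at $m=2$ is $0.0404\ldots$; for $m=3,4$ the numerator is at most $1/2$ and the denominator exceeds $13$; and for $m\ge5$ the denominator exceeds $28$. Hence $\sigma(1,m)>\frac1{24}-0.041>0$.

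It remains to treat $2\le a\le m$. We shall show that
\begin{equation}\label{eq:defect}
 X:=\Theta(a,m)+\Theta(m,a)-\frac{f(a)}a-\frac{f(m)}m\le0.124\,(\xi_a-\xi_m)^2.
\end{equation}
By Proposition~\ref{prop:concavity}, this implies
\[
 \sigma(a,m)=\frac3{16}\bigl(\gamma(a)+\gamma(m)\bigr)-X\ge0.0015\bigl(\gamma(a)+\gamma(m)\bigr).
\]
The claim then follows, since $\gamma(x)>0$ for $x\ne k$ and $\gamma(x)\to f'(k)>0$ as $x\to\infty$.

Write $\Delta=1/a-1/m$, $t=t_{am}$, and $K=1-(p_a+p_m)/2$. Then
\[
 \omega_m-\omega_a=\frac{\Delta}{2t},
 \qquad
 h_a-h_m=\frac{\Delta}{\omega_a^2\omega_m^2}\ge\frac{\Delta}{t^4}.
\]
Since $p_a\ge p_m$, formula \eqref{eq:Theta} gives
\begin{equation}\label{eq:X}
 X=\frac{K\Delta^2}{16t^2}-\frac{t^2}2\bigl(p_a^2-p_m^2\bigr)(h_a-h_m)
 \le\frac{\Delta}{2t^2}\left(\frac{K\Delta}8-\bigl(p_a^2-p_m^2\bigr)\right).
\end{equation}
We need the values
\[
 p_2^2=\frac19,\qquad 0.1026<p_3^2<0.10265,\qquad p_4^2<0.0914.
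\]
They show that $p_3^2-p_4^2>1/96$. The derivative of $p_x^2$ with respect to $1/x$ equals $(1-2/x)(1-p_x)^3$, which is at least $4/27>1/8$ for $x\ge4$. Therefore
\begin{equation}\label{eq:p-decay}
 p_i^2-p_j^2\ge\frac18\left(\frac1i-\frac1j\right)\qquad\text{for all integers }3\le i\le j.
\end{equation}
If $a=m$ or $a\ge3$, then $X\le0$ by \eqref{eq:X} and \eqref{eq:p-decay}.

If $a=2$ and $m\ge4$, then $K\le5/6$, $t^2>0.618$, and $\Delta\ge1/4$. By \eqref{eq:p-decay} with $(i,j)=(4,m)$,
\[
 \frac{K\Delta}8-\bigl(p_2^2-p_m^2\bigr)\le\frac5{192}-\bigl(p_2^2-p_4^2\bigr)<0.00634.
\]
So $X<0.00513\,\Delta<0.124\,\Delta^2/6$, and \eqref{eq:defect} follows from \eqref{eq:lipschitz}.

If $(a,m)=(2,3)$, then $\Delta=1/6$, $K<0.674$, and $t^2>0.58$. The last bracket in \eqref{eq:X} is less than $0.0056$, so $X<0.00081$. Since $\xi_2-\xi_3>0.0814$, the right-hand side of \eqref{eq:defect} exceeds $0.00082$.
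\end{proof}

We insert Claim~\ref{clm:paths} and \eqref{eq:q-trivial} into \eqref{eq:localized}, and then apply Claim~\ref{clm:edges}:
\begin{align*}
 \En(G)&\le\sum_u\sum_{v\in N(u)}W\bigl(d(v),d(u)\bigr)\\
 &\le\sum_{uv\in E(G)}\left(\frac{\ell(d(u))}{d(u)}+\frac{\ell(d(v))}{d(v)}\right)-c_ke^*
 =\sum_v\ell(d(v))-c_ke^*.
\end{align*}
This is the inequality of Theorem~\ref{thm:upper}.
\end{proof}

\section{The extremal constructions}\label{sec:constructions}

We first decide when Theorem~\ref{thm:upper} is sharp. The energy is the trace norm of $A$, so deleting an edge changes it by at most $2$. We also use the following inequality of Acharya, Jiang, and Zhang~\cite[Lemma~4.1]{AJZ}. If $G$ has $n$ vertices and maximum degree $d\ge3$, and $r=\sqrt{d-1}$, then
\begin{equation}\label{eq:AJZ}
 \frac1n\sum_{i=1}^n\bigl(d-|\lambda_i|\bigr)\bigl(|\lambda_i|-r\bigr)^2\bigl(|\lambda_i|+d+2r\bigr)
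 \le2r(d+r)^2\bigl(f(d)-\eps(G)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d\ge2$ and $\avd(G)\le d$. Theorem~\ref{thm:upper} with $k=d$ gives
\[
 \eps(G)\le\ell_d\bigl(\avd(G)\bigr)\le\ell_d(d)=f(d).
\]
If equality holds, then $\avd(G)=d$ and no edge is $d$-exceptional. In that case no degree exceeds $d$, so $G$ is $d$-regular and Theorem~\ref{thm:DHK} describes it. Conversely, the graphs in Theorem~\ref{thm:DHK} show that $F(d)=f(d)$ if $d=2$ or a plane of order $d-1$ exists. Since $F(d)$ is a supremum, the other values of $d$ need a further argument.

\begin{claim}\label{clm:plane}
If $d>2$ and $F(d)=f(d)$, then $d-1$ is the order of a projective plane.
\end{claim}

\begin{proof}
Take a sequence of graphs with $\avd(G)\le d$ and $\eps(G)\to f(d)$. By Theorem~\ref{thm:upper}, $\avd(G)\to d$ and there are only $o(n)$ $d$-exceptional edges. Deleting these edges affects neither limit. Some edge survives, so $d$ is an integer. The new graphs have no degree above $d$, and all but $o(n)$ of their vertices have degree exactly $d$.

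For these graphs put $r=\sqrt{d-1}$ and $Z=(A^2-d^2I)(A^2-r^2I)$. Since $|\lambda_i|\le d$, inequality \eqref{eq:AJZ} gives $\|Z\|_{\mathrm F}^2=o(n)$. The matrix $Z$ has integer entries, so it has only $o(n)$ nonzero columns. Call a vertex $v$ \emph{good} if $d(v)=d$ and $Ze_v=0$. All but $o(n)$ vertices are good.

Let $C$ be the component of a good vertex $v$. The Perron vector of $C$ is positive at $v$, so the spectral radius $\rho$ of $C$ satisfies $(\rho^2-d^2)(\rho^2-r^2)=0$. As $\rho^2\ge d(v)>r^2$, we have $\rho=d$, and hence $C$ is $d$-regular. The vector $(A^2-r^2I)e_v$ is an eigenvector of $A^2$ for the eigenvalue $d^2$. It is therefore constant on $C$, or on each side of $C$ if $C$ is bipartite. Its entries are nonnegative, their sum is $d^2-d+1$, and the entry at $v$ is $1$. It follows that $|C|\le2(d^2-d+1)$.

Thus the good vertices lie in components of bounded order, and far enough along the sequence some component $C$ consists of good vertices only. Its eigenvalues lie in $\{\pm d,\pm r\}$ and have mean square $d$. The proportion of them with absolute value $d$ is then $1/(d^2-r^2)$, so
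\[
 \eps(C)=r+\frac{d-r}{d^2-r^2}=f(d).
\]
By Theorem~\ref{thm:DHK}, $C$ is the incidence graph of a projective plane of order $d-1$.
\end{proof}

Finally, let $0\le d\le2$. Every graph satisfies $\En(G)\le2|E(G)|$, and $\ell_2(x)=(x+2)/3$. Hence $F(d)\le\min\{d,(d+2)/3\}$ by Theorem~\ref{thm:upper}. For $K_1$, $K_2$, and $K_3$, the pair $(\avd,\eps)$ equals $(0,0)$, $(1,1)$, and $(2,4/3)$, respectively. Disjoint unions of these graphs attain the bound for every rational $d\in[0,2]$. Irrational values follow by approximation from below.
\end{proof}

We turn to median eigenvalues. The counterexample combines a graph in which more than half of the eigenvalues equal $-2$ with a much sparser graph in which almost half of them do.

\begin{proof}[Proof of Theorem~\ref{thm:median}]
Li, Li, Shi, and Gutman~\cite{LLSG} observed that $R(G)\le\eps(G)$. Indeed, the positive eigenvalues sum to $\En(G)/2$ and the negative ones to $-\En(G)/2$. If $R(G)>0$, then at least $n/2$ eigenvalues of one sign have absolute value at least $R(G)$, so $nR(G)/2\le\En(G)/2$. The first assertion now follows from Theorem~\ref{thm:main}.

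For the second, let $G$ be the disjoint union of the line graph of $K_{4,4}$ and the Petersen graph. The former is $6$-regular on $16$ vertices, and the latter is $3$-regular on $10$ vertices. With multiplicities as exponents, their spectra are
\[
 6^{(1)},\ 2^{(6)},\ (-2)^{(9)}
 \qquad\text{and}\qquad
 3^{(1)},\ 1^{(5)},\ (-2)^{(4)}.
\]
So $G$ has $26$ vertices, its average degree is $(96+30)/26=63/13$, and its $13$ smallest eigenvalues equal $-2$. In particular, the median eigenvalue $\lambda_{14}$ is $-2$. For $63/13\le d<5$ we thus have $\avd(G)\le d$ and $R(G)=2>\sqrt{d-1}$. Disjoint copies of $G$ give arbitrarily large counterexamples.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} solves Problem~\ref{prob:main}. It determines $F(d)$ for $d\le2$ and whenever $d-1$ is the order of a projective plane. For the remaining $d$ it gives $F(d)<f(d)$, but not the exact value. The difference is small when prime powers are close together. Suppose that $d-1$ lies between two prime powers that differ by $g$. Taking disjoint unions of the two corresponding incidence graphs and using \eqref{eq:gap1}, we get
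\[
 F(d)\ge f(d)-\frac{g^2}{2(d-1)^{3/2}}.
\]

Our proof spends the concavity of $f$ on vertices of unequal degree, and we do not know whether this is necessary. Does every graph without isolated vertices satisfy $\En(G)\le\sum_vf(d(v))$? A positive answer would determine $F$ on the whole interval $[0,6]$, where it would be linear between consecutive integers.

The counterexample in Theorem~\ref{thm:median} is disconnected and concerns only non-integer $d$. In particular, it does not contradict Mohar's conjecture for the maximum degree.

\section*{Declaration on the use of AI}
This paper was written by an AI system. The proofs involve no computer search, and the numerical inequalities in Claim~\ref{clm:edges} can be checked with a calculator.

\end{document}
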